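# Sharp Lifshitz tails for random complex zeros and Coulomb gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We place traps at the zeros of the Gaussian entire function, or at the particles of an infinite Coulomb gas in any dimension $d\ge2$ and at any temperature. We determine the Lifshitz tail and the annealed and quenched Brownian survival asymptotics, with explicit constants. For Coulomb gases, including the Ginibre process, the constant comes from the Kohler-Jobin inequality and is achieved by a round hole. For random zeros it comes from the sharp Nash inequality, and no macroscopic hole forms. The constant is then achieved by gathering the zeros into many small clusters.

## 1. Introduction

### The problem

Let $X$ be a stationary point process in $\mathbb R^d$, $d\ge 2$. Let $B_r$ be the open ball of radius $r$ about $0$. Fix a measurable $W:\mathbb R^d\to[0,\infty]$ such that $W=0$ outside $B_a$ and $W\ge c_0$ on $B_{2b}$, for some $a,c_0>0$ and $b\in(0,1]$. Hard traps ($W=\infty$) are allowed. Put
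$$V=\sum_{x\in X}W(\cdot-x).$$

For a bounded open set $D$, let $H_D$ be the Dirichlet operator with quadratic form $\int|\nabla\phi|^2+V\phi^2$. Let $\lambda(D)$ be its lowest eigenvalue, and $\mathcal N_D(E)$ the number of its eigenvalues that are at most $E$. The integrated density of states and the survival probability are
$$\mathcal N(E)=\lim_{\ell\to\infty}\ell^{-d}\,\mathbb E\,\mathcal N_{(0,\ell)^d}(E),\qquad S(t)=\mathsf E_0\exp\Big(-\int_0^tV(\mathsf B_s)\,ds\Big).$$
Here $\mathsf B$ is Brownian motion with generator $\Delta$. By superadditivity, the limit is also a supremum. We treat two families of processes.

**(Z) Random zeros.** Here $d=2$, and $X$ is the zero set of $F(z)=\sum_{k\ge0}\xi_kz^k/\sqrt{k!}$, with independent standard complex Gaussians $\xi_k$.

**(C) Coulomb gases.** Fix $\beta,\rho>0$. Let $g$ be the Coulomb kernel, normalized by $-\Delta g=\delta_0$. Let $x_1,\dots,x_N$ have density $Z_N^{-1}e^{-\beta\mathcal H}$, where
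$$\mathcal H=\sum_{i<j}g(x_i-x_j)+\frac{\rho}{2d}\sum_i|x_i|^2 .$$
Define $r_N$ by $\rho|B_{r_N}|=N$. Then $X$ is any stationary subsequential weak limit of $\sum_i\delta_{x_i-Y_N}$, where $Y_N\in B_{r_N/2}$ is independent of the gas. Such limits exist: take $Y_N$ uniform. The Ginibre process is the case $d=2$, $\beta=4\pi$, $\rho=1/\pi$, $Y_N=0$.

Throughout, $j_\nu$ is the first positive zero of the Bessel function $J_\nu$.

### Previous results

For Poisson traps the sharp asymptotics are due to Donsker–Varadhan [DV], Nakao [Na] and Sznitman [Sz]. The optimal strategy there is an empty ball.

Fukushima [F1] found the order of $\log\mathcal N$, without the constant, for independently perturbed lattices. He noted that these are a toy model for (Z), but did not treat (Z) itself.

Ueki [U] studied $\mathcal N$ for the Ginibre process and for Gaussian zeros by means of hole probabilities. (I rely on the abstract of [U] for this description.) It is known that $-r^{-4}\log\mathbb P(X(B_r)=0)$ tends to $1/4$ for the Ginibre process [Sh, AR] and to $e^2/4$ for (Z) [Ni]. An empty ball therefore gives
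$$\liminf_{E\downarrow0}E^2\log\mathcal N(E)\ \ge\ \begin{cases}-j_0^4/4\approx-8.36&\text{(Ginibre)},\\ -e^2j_0^4/4\approx-61.78&\text{(Z)}.\end{cases}\tag{1.1}$$
To my knowledge, neither the existence nor the value of this limit was known for either process, and no sharp Lifshitz constant was known for any gas in (C).

For general $\beta$, the exact hole asymptotics were predicted in [JLM]. They are known for macroscopic holes in finite planar gases (see [Ch]). The local laws of [AS] give upper bounds with an unspecified constant.

### New results

Put $p=d+2$ and
$$\kappa=2j_1^2\approx29.36\quad\text{in case (Z)},\qquad \kappa=\frac{\beta\rho^2|B_1|}{2d(d+2)}\,j_{d/2-1}^{\,d+2}\quad\text{in case (C)}.$$

**Theorem 1.** In both cases the following hold.

1. As $E\downarrow0$, $\ \log\mathcal N(E)\sim-\kappa E^{-p/2}$.
2. As $t\to\infty$, $\ \log\mathbb ES(t)\sim-\frac{p+2}{p}\big(\frac{p\kappa}{2}\big)^{2/(p+2)}\,t^{p/(p+2)}$.
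3. Almost surely, $\lambda(B_\ell)\sim\big(\frac{\kappa}{d\log\ell}\big)^{2/p}$ as $\ell\to\infty$. If $W$ is bounded, then almost surely $\log S(t)\sim-t\big(\frac{\kappa}{d\log t}\big)^{2/p}$.

So (1.1) is sharp for the Ginibre process, but off by a factor of more than two for random zeros. In fact, a low eigenvalue leaves no macroscopic trace on the zeros.

**Theorem 2.** In case (Z), fix $M>j_1$ and condition on $\lambda(B_{MR})\le R^{-2}$. For every $f\in C_c^\infty(\mathbb C)$, as $R\to\infty$,
$$R^{-2}\sum_{z\in X}f(z/R)\longrightarrow\frac1\pi\int f\qquad\text{in probability.}$$
In particular, the largest zero-free disk in $B_{MR}$ has radius $o(R)$ in probability.

The proof for (C) also gives the infinite-volume hole probability at every temperature.

**Theorem 3.** In case (C), as $r\to\infty$,
$$\log\mathbb P(X(B_r)=0)\sim-\frac{\beta\rho^2|B_1|}{2d(d+2)}\,r^{d+2}.$$

### Method

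The key idea is Fukushima's [F1]. In a rigid medium, emptying a ball can cost more than emptying a domain punched with many tiny holes at the critical capacity of Rauch and Taylor [RT]. We show that such domains give the exact constant for (Z), and cannot improve on the ball for (C).

For (Z) we also use polynomial truncation and the joint density of zeros, as in [ZZ, GN, NW], and almost independence, as in [NSV]. For (C) we use conditioning and descent through scales, as in [BBNY, AS], with a counting argument in the spirit of [Th]. The passage from $\mathcal N$ to the quenched upper bound follows [F2].

Constants $c,C>0$ may change from line to line and depend on the fixed parameters. We write $\eta=|B_b|^{-1}1_{B_b}$.

## 2. Reduction to three estimates

Sections 3 and 4 prove the following statements.

**(U)** For every fixed $M$,
$$\limsup_{R\to\infty}R^{-p}\log\mathbb P\big(\lambda(B_{MR})\le R^{-2}\big)\le-\kappa .$$

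**(L)** There is an $M$ with the following property. Let $\gamma>0$ and let $R$ be large. Take any $k=\lceil e^{(\kappa+\gamma)R^p}\rceil$ points $y_i$ at mutual distances at least $R^3$. Then, with probability at least $1-e^{-R}$, some $i$ satisfies $\lambda(B(y_i,MR))\le R^{-2}$.

**(D)** For large $R$, $\ \mathbb P(X(B_R)>R^p)\le e^{-R}$.

By stationarity and a union bound, (U) and (L) give, for the $M$ in (L),
$$\log\mathbb P\big(\lambda(B_{MR})\le R^{-2}\big)\sim-\kappa R^p.\tag{2.1}$$

**Proof of Theorem 1, part 1.** Since $\mathcal N$ is a supremum,
$$\mathbb P(\lambda(B_\ell)\le E)\le(2\ell)^d\mathcal N(E).\tag{2.2}$$
Together with (2.1), this gives the lower bound.

For the upper bound, take a lattice of balls $D_i$ of radius $\ell$ and functions $\chi_i\in C_c^\infty(D_i)$ with $\sum\chi_i^2=1$ and $\sum|\nabla\chi_i|^2\le C\ell^{-2}$. The map $\phi\mapsto(\chi_i\phi)_i$ is an $L^2$ isometry. It increases the quadratic form by at most $C\ell^{-2}\|\phi\|_2^2$. By min–max,
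$$\mathcal N_D(E)\le\sum_{i:\,D_i\cap D\ne\emptyset}\mathcal N_{D_i}(E+C\ell^{-2}).$$
Since $\mathcal N_{B_\ell}(1)\le C\ell^d$, it follows that
$$\mathcal N(E)\le C\,\mathbb P\big(\lambda(B_\ell)\le E+C\ell^{-2}\big)$$
whenever $E+C\ell^{-2}\le1$. Take $\ell=MR$ and $E=(1-CM^{-2})R^{-2}$, apply (U), and let $M\to\infty$.

**Part 2.** Kill the motion when it leaves $B_t$ and use the Markov property at time $1$. This gives
$$S(t)\le Ce^{-ct}+Ct^{d/2}e^{-(t-1)\lambda(B_t)}.\tag{2.3}$$
By (2.2),
$$\mathbb Ee^{-(t-1)\lambda(B_t)}\le e^{1-t}+t(2t)^d\int_0^1e^{-(t-1)E}\mathcal N(E)\,dE .$$
Part 1 now gives $\log \mathbb ES(t)\le-(1-o(1))\min_{E>0}(tE+\kappa E^{-p/2})$. This minimum is the stated expression.

Conversely, suppose $\lambda(D)\le1$, and let $\phi\ge0$ be an $L^2$-normalized ground state. Nash's inequality gives $\|\phi\|_1\ge c$, so
$$\langle1,e^{-tH_D}1\rangle\ge ce^{-t\lambda(D)}.\tag{2.4}$$
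By stationarity,
$$|B_{MR}|\,\mathbb ES(t)\ge ce^{-t/R^2}\,\mathbb P\big(\lambda(B_{MR})\le R^{-2}\big).$$
Apply (2.1) and optimize over $R$.

**Part 3.** For small $\gamma>0$ let $\ell_R^\pm=\exp((\kappa\pm2\gamma)R^p/d)$. By (L), (2.2), part 1 and Borel–Cantelli, almost surely
$$\lambda(B_{\ell_R^+})\le R^{-2}<\lambda(B_{\ell_R^-})$$
for all large integers $R$. Monotonicity gives the asymptotics of $\lambda(B_\ell)$. Then (2.3) gives the upper bound on $S(t)$.

Suppose $W$ is bounded. By (D) with $R=\log^2t$, a union bound and Borel–Cantelli, eventually $\sup_{B_t}V\le C\log^{2p}t$. Put $s=t^{1-\gamma}$. For large $t$, the time-$s$ density of Brownian motion killed outside $B_t$ is at least $e^{-s}$ on $B_s$. By (2.4),
$$S(t)\ge c\exp\big(-Cs\log^{2p}t-t\lambda(B_s)\big).$$
Let $t\to\infty$ and then $\gamma\downarrow0$. ∎

## 3. Random zeros

### 3.1 The variational problem

Put $m=8\pi j_1^2=4\pi\kappa$ and
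$$\mathcal E(v)=\int_{\mathbb C}\big(|\nabla v|^2+4v\big).$$
As the proof will show, for $v\ge0$ the quantity $R^4\mathcal E(v)/2\pi$ is the cost of giving the zeros density $(2-\Delta v)/2\pi$ on scale $R$.

We use the sharp planar Nash inequality of Carlen and Loss [CL]:
$$\|f\|_2^4\le\frac4{\pi j_1^2}\|\nabla f\|_2^2\,\|f\|_1^2,\qquad f\in H^1\cap L^1(\mathbb R^2).$$

**Lemma 4.** Let $v,\phi\in H^1(\mathbb C)$ be nonnegative and compactly supported, with $\|\nabla\phi\|_2^2\le\|\phi\|_2^2=m$. Then
$$\mathcal E(v)\ge\frac{3m}2\Big(1+\frac{\|v\|_2^2}m\Big)^{2/3}-m-2\int(\nabla v\cdot\nabla\phi+2\phi).$$

*Proof.* For $f\ge0$, the arithmetic–geometric mean inequality and Nash's inequality give
$$\mathcal E(f)\ge3\big(4\|\nabla f\|_2^2\|f\|_1^2\big)^{1/3}\ge\tfrac32m^{1/3}\|f\|_2^{4/3}.$$
Apply this to $f=v+\phi$, which satisfies $\|f\|_2^2\ge m+\|v\|_2^2$. Then use the identity
$$\mathcal E(v+\phi)=\mathcal E(v)+\|\nabla\phi\|_2^2+2\int(\nabla v\cdot\nabla\phi+2\phi).\tag{3.1}$$
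∎

If $\phi$ is supported where $\Delta v=2$, the lemma gives $\mathcal E(v)\ge m/2=2\pi\kappa$. Punched domains attain this bound in the limit.

**Lemma 5.** Let $M>j_1$ and $\gamma>0$. There are $v\in C_c^\infty(B_M)$, an open set $O\subset B_M$ and a nonzero $\varphi\in C_c^\infty(O)$ such that
$$v\ge0,\quad\Delta v\le2,\quad\Delta v=2\text{ on }O,\quad\|\nabla\varphi\|_2\le\|\varphi\|_2,\quad\mathcal E(v)\le2\pi(\kappa+\gamma).$$

*Proof.* Start with the Nash optimizer
$$w(z)=2\Big(1-\frac{J_0(|z|)}{J_0(j_1)}\Big)1_{\{|z|<j_1\}}.$$
It is nonnegative and $C^{1,1}$, and $\Delta w=2\cdot1_{B_{j_1}}-w$. We have $\int_0^{j_1}J_0(r)r\,dr=0$ and $\int_0^{j_1}J_0(r)^2r\,dr=j_1^2J_0(j_1)^2/2$. Therefore
$$\int w=\frac m4,\qquad\int w^2=m,\qquad\int|\nabla w|^2=\frac m2,\qquad\mathcal E(w)=\frac{3m}2 .$$

Let $G$ be the $\mathbb Z^2$-periodic solution of $\Delta G=1-\sum_{q\in\mathbb Z^2}\delta_q$ with $\min G=1$. It has positive logarithmic poles. Put $G_\varepsilon=2\varepsilon^2G(\cdot/\varepsilon)$ and
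$$v=\min(w,G_\varepsilon),\qquad O=\{w>G_\varepsilon\},\qquad\phi=w-v .$$
The set $O\subset B_{j_1}$ is the punched domain: it omits a neighbourhood of every point of $\varepsilon\mathbb Z^2$.

The function $v$ is Lipschitz and nonnegative. It satisfies $\Delta v\le2$, because $v-|z|^2/2$ is a minimum of two superharmonic functions. On $O$ we have $\Delta v=2$ and $-\Delta\phi=w$. Since $\phi\in H_0^1(O)$,
$$\int(\nabla v\cdot\nabla\phi+2\phi)=0,\qquad\|\nabla\phi\|_2^2=\int w\phi .$$

Also $\|v\|_2\le\|G_\varepsilon\|_{L^2(B_{j_1})}\le C\varepsilon^2$. So $\|\nabla\phi\|_2^2$ and $\|\phi\|_2^2$ both tend to $m$ as $\varepsilon\to0$. By (3.1), $\mathcal E(v)\to m/2$.

Fix $s>1$ close to $1$, and then fix a small $\varepsilon$. Approximate $\phi$ by $\varphi\in C_c^\infty(O)$ with $\|\nabla\varphi\|_2\le s\|\varphi\|_2$. Mollify $v$ at a small scale. This does not increase $\mathcal E$, and it preserves $v\ge0$ and $\Delta v\le2$. It also preserves $\Delta v=2$ on a neighbourhood of $\operatorname{supp}\varphi$, which becomes the new $O$.

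Finally, replace $(v,O,\varphi)$ by $(s^2v(\cdot/s),\,sO,\,\varphi(\cdot/s))$. This multiplies $\mathcal E$ by $s^4$. ∎

### 3.2 Truncation and the density of zeros

Let $n=\lceil R^{5/2}\rceil$ and $F_n(z)=\sum_{k\le n}\xi_kz^k/\sqrt{k!}$.

**Lemma 6.** Fix $M\ge1$. For large $R$, the following holds outside an event of probability $\exp(-R^{17/4})$. Each of $F$ and $F_n$ has at most $3R^{9/4}$ zeros in $B_{MR}$. All these zeros belong to a one-to-one partial matching between the zeros of $F$ and of $F_n$, in which matched zeros are within distance $b$.

*Proof.* Put $r=MR$ and $A=R^{9/4}$. Outside an event of probability $Ce^{-R^6}+e^{-2AR^2}$, we have $|\xi_k|\le R^3+k$ for all $k$, and $|\xi_k|\ge e^{-A}$ for some $k\le R^2$. The first condition gives, on $\overline B_{11r}$,
$$|F|\le e^{CR^2}\le e^A,\qquad|F-F_n|\le\sum_{k>n}(R^3+k)(CR^{-1/4})^k\le e^{-n}.$$
The second condition and Cauchy's estimate give a point $z_0\in\overline B_r$ with $|F(z_0)|\ge e^{-A}$.

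By Jensen's formula in $B(z_0,10r)$, there are at most $3A$ zeros $a_i$ of $F$ in $B(z_0,5r)$. Write
$$F(z)=f(z)\prod_i\frac{z-a_i}{5r}.$$
Then $|f(z_0)|\ge e^{-A}$, and $|f|\le e^A$ on $B(z_0,10r)$ by the maximum principle. Harnack's inequality for $A-\log|f|$ in $B(z_0,5r)$ gives $|f|\ge e^{-7A}$ on $B(z_0,3r)\supset B_{2r}$.

Let $\mathcal U=\bigcup_iB(a_i,R^{-3})$. On $B_{2r}\setminus\mathcal U$ we get
$$|F|\ge e^{-CA\log R}>|F-F_n| .$$
Each component of $\mathcal U$ has diameter at most $6AR^{-3}\le b$. Apply Rouché's theorem to the components that meet $B_r$. ∎

Let $z_1,\dots,z_n$ be the zeros of $F_n$ in uniformly random order. Write
$$P(z)=\prod_i(z-z_i)=\sum_kP_kz^k,\qquad\|P\|^2=\frac1\pi\int|P|^2e^{-|z|^2}=\sum_kk!\,|P_k|^2 .$$
Change variables from the coefficients of $F_n$ to its roots and its leading coefficient $\alpha$. This map is $n!$-to-one in the reverse direction, with Jacobian $|\alpha|^{2n}\prod_{i\ne j}|z_i-z_j|$. Integrating out $\alpha$ gives the density of the zeros:
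$$f_n=C_n\|P\|^{-2n-2}\prod_{i\ne j}|z_i-z_j|,\qquad C_n=\pi^{-n}\prod_{k=0}^nk!\,.\tag{3.2}$$

Write $U^\mu=\log|\cdot|*\mu$ and $\Sigma(\mu)=\int U^\mu d\mu$. Let
$$D_n=B_{\sqrt n},\qquad\sigma=\pi^{-1}1_{D_n},\qquad c_n=\tfrac n2\log n-\tfrac n2 .$$
Then $U^\sigma=|z|^2/2+c_n$ on $D_n$, and $U^\sigma=n\log|z|$ outside. Also $\Sigma(\sigma)=nc_n+n^2/4$. Stirling's formula gives $\log C_n=\frac{n^2}2\log n-\frac34n^2+O(n\log n)$.

Let $\mu$ be a bounded, compactly supported density of mass $n$, and put $h=U^\sigma-U^\mu$. Expanding $\Sigma$ around $\sigma$ gives
$$\log C_n+\Sigma(\mu)=2nc_n-\frac1{2\pi}\Big(\int_{\mathbb C}|\nabla h|^2+4\int_{D_n}h\Big)+O(n\log n).\tag{3.3}$$
The error term does not depend on $\mu$.

### 3.3 Proof of (U) and (D)

Statement (D) follows from Lemma 6. For (U), take $\mu=\sum_i\eta(\cdot-z_i)$ and define
$$v=U^\sigma-U^\mu+\log\|P\|-c_n+1,\qquad\mathcal J=\frac1{2\pi}\Big(\int_{\mathbb C}|\nabla v|^2+4\int_{D_n}v\Big).$$
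We have $U^\mu=\eta*\log|P|$, and $|P(z)|\le\|P\|e^{|z|^2/2}$ by Cauchy–Schwarz. Hence $v\ge0$ on $D_n$.

**Step 1: the tail of $\mathcal J$.** By subharmonicity, $\sum_{i\ne j}\log|z_i-z_j|\le\Sigma(\mu)+Cn$. So (3.2) and (3.3) give
$$f_n\le\|P\|^{-2}e^{-\mathcal J+Cn\log n}.$$
By Jensen's formula, $\|P\|\ge\prod_i\max(1,|z_i|)$. On the set $\{\|P\|\le e^{n^2}\}$ we therefore have
$$\|P\|^{-2}\le e^n\prod_i\max(1,|z_i|)^{-2-1/n}.$$
The right side has integral at most $(Cn)^n$ over $\mathbb C^n$.

The variable $n!/\|P\|^2=|\xi_n|^2/\sum_{k\le n}|\xi_k|^2$ has the Beta$(1,n)$ law. Hence $\mathbb P(\|P\|>e^{n^2})\le n\cdot n!\,e^{-2n^2}$. Altogether,
$$\mathbb P(\mathcal J\ge s)\le e^{-s+Cn\log n}+e^{-n^2}.\tag{3.4}$$

**Step 2: a low eigenvalue forces a large $\mathcal J$.** Assume that $\lambda(B_{MR})\le R^{-2}$ and $\mathcal J\le2\kappa R^4$. Assume also that the conclusion of Lemma 6 holds with $M+1$ in place of $M$.

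Let $\psi\ge0$ be a normalized ground state in $B_{MR}$. The matching gives $\mu\le CV$ on $B_{MR}$. Hence
$$\int\psi\,d\mu\le\mu(B_{MR})^{1/2}\Big(C\int V\psi^2\Big)^{1/2}\le CR^{1/8}.\tag{3.5}$$

The Gagliardo–Nirenberg inequality on the disk $D_n$ gives
$$\|v\|_{L^2(D_n)}^2\le C\big(\|\nabla v\|_2\|v\|_{L^1(D_n)}+n^{-1}\|v\|_{L^1(D_n)}^2\big)\le CR^6 .$$
Choose $\chi\in C_c^\infty(D_n)$ with $0\le\chi\le1$, $\chi=1$ on $B_{\sqrt n/2}$ and $|\nabla\chi|\le Cn^{-1/2}$. Then $\|\nabla(\chi v)\|_2\le\|\nabla v\|_2+CR^{7/4}$. Rescale by setting
$$\tilde v(z)=R^{-2}(\chi v)(Rz),\qquad\phi(z)=\sqrt m\,R\,\psi(Rz).$$
These functions satisfy the hypotheses of Lemma 4, and $\mathcal E(\tilde v)\le2\pi R^{-4}\mathcal J+o(1)$. On any fixed ball, for large $R$,
$$2-\Delta\tilde v(z)=2\pi\mu(Rz).\tag{3.6}$$
By (3.5) and (3.6), $\int(\nabla\tilde v\cdot\nabla\phi+2\phi)\le CR^{-7/8}$. Lemma 4 now gives
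$$R^{-4}\mathcal J\ \ge\ \kappa\Big[3\big(1+\|\tilde v\|_2^2/m\big)^{2/3}-2\Big]-o(1)\ \ge\ \kappa-o(1),\tag{3.7}$$
with a deterministic error.

Thus, outside the exceptional event of Lemma 6, $\lambda(B_{MR})\le R^{-2}$ implies $\mathcal J\ge(\kappa-o(1))R^4$. Since $n\log n\ll R^4\ll n^2$, statement (U) follows from (3.4). ∎

### 3.4 Proof of (L) for every $M>j_1$

Take $v,O,\varphi$ from Lemma 5, with $\gamma/3$ in place of $\gamma$. Let $\mathcal A$ be the event that $F_n$ has no zero in $RO$.

Suppose that $\mathcal A$ and the conclusion of Lemma 6 hold, with $R$ large. Then $V=0$ on $R\operatorname{supp}\varphi$. The test function $\varphi(\cdot/R)$ shows that $\lambda(B_{MR})\le R^{-2}$.

**Step 1: the probability of $\mathcal A$.** Put $h=R^2v(\cdot/R)$ and $\mu=\sigma-\Delta h/2\pi$. This is a nonnegative density of mass $n$ on $D_n$. It is bounded uniformly in $R$ and vanishes on $RO$. Moreover $U^\mu=U^\sigma-h\le U^\sigma$.

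Let $\mathbf E$ denote expectation when the $z_i$ are independent with density $\mu/n$. This density is at most $1$ for large $R$. By Jensen's inequality,
$$\mathbb P(\mathcal A)\ge\mathbf Ef_n\ge\exp(\mathbf E\log f_n).\tag{3.8}$$

We claim that
$$\mathbf E\log\|P\|\le c_n+C\sqrt n\log^2n.\tag{3.9}$$
To prove it, bound $\log|P(z)|$ on $\overline D_n$ by $\sum_i\log\max(|z-z_i|,1/n)$. This sum is $n^2$-Lipschitz in $z$. Its terms are independent and at most $\log n$ in absolute value, and its mean is at most $U^\sigma(z)+1$. Apply Hoeffding's inequality on an $n^{-2}$-net of $\overline D_n$ with at most $Cn^5$ points. This gives
$$\mathbf E\Theta\le C\sqrt n\log^2n,\qquad\text{where }\ \Theta=\max_{\overline D_n}\big(\log|P|-U^\sigma\big).$$
By the maximum principle for $P(z)/z^n$ outside $D_n$, we have $\log|P|\le\Theta+U^\sigma$ everywhere. Hence
$$\|P\|^2\le e^{2\Theta}\big(ne^{2c_n}+n!\big)\le Cn\,e^{2\Theta+2c_n},$$
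which proves (3.9).

Next,
$$\mathbf E\sum_{i\ne j}\log|z_i-z_j|=(1-1/n)\Sigma(\mu)\ge\Sigma(\mu)-Cn\log n .$$
Insert this, (3.2), (3.3) and (3.9) into (3.8). Since $n^{3/2}\log^2n=o(R^4)$, we obtain for large $R$
$$\log\mathbb P(\mathcal A)\ge-\frac{R^4}{2\pi}\mathcal E(v)-o(R^4)\ge-(\kappa+\gamma/2)R^4 .$$

**Step 2: many centres.** The function $F^y(z)=F(z+y)e^{-\bar yz-|y|^2/2}$ has the same law as $F$. A direct computation gives
$$\big|\mathbb E\,F^y(z)\overline{F^{y'}(z')}\big|=\exp\tfrac12\big(|z|^2+|z'|^2-|z+y-z'-y'|^2\big).$$
Consider the normalized Taylor coefficients of index at most $n$ of all the functions $F^{y_i}$. By Cauchy's estimates on $|z|=|z'|=1$, two coefficients from different centres have covariance of modulus at most
$$n!\,e^{1-(R^3-2)^2/2}\le e^{-R^6/3}.$$

There are $k(n+1)\le e^{CR^4}$ coefficients. So their covariance matrix is within $e^{-R^6/4}$ of the identity in Hilbert–Schmidt norm. By the formula for Gaussian relative entropy and Pinsker's inequality, their joint law is within $Ce^{-R^6/4}$ of the product law in total variation.

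Apply Step 1 and Lemma 6 to each $F^{y_i}$. The failure probability in (L) is at most
$$(1-\mathbb P(\mathcal A))^k+Ce^{-R^6/4}+ke^{-R^{17/4}}\le e^{-R}.$$
∎

### 3.5 Proof of Theorem 2

Fix $\gamma\in(0,1)$. Choose $M'\ge M+1$ with $\operatorname{supp}f\subset B_{M'-1}$. By (2.1) and (3.4), with conditional probability tending to one, $\mathcal J\le(\kappa+\gamma)R^4$ and the conclusion of Lemma 6 holds for $M'$.

On this event, (3.7) gives $\|\tilde v\|_2^2\le C\gamma$ for large $R$. With $\mu$ as in §3.3, (3.6) gives
$$\Big|R^{-2}\int f(z/R)\,d\mu-\frac1\pi\int f\Big|=\frac1{2\pi}\Big|\int\tilde v\,\Delta f\Big|\le C\sqrt\gamma .$$
By the matching, replacing $\mu$ by $X$ changes the left side by at most $CR^{-2}R^{9/4}R^{-1}=o(1)$. Let $\gamma\downarrow0$. ∎

## 4. Coulomb gases

For a configuration $X$, put $\tilde X=X*\eta$ and
$$\Phi(r)=\sup\Big\{\Big|\int\psi\,(\tilde X-\rho)\Big|:\ \psi\in H_0^1(B_r),\ \|\nabla\psi\|_2\le1\Big\}.$$
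Smooth compactly supported $\psi$ suffice, so $\Phi(r)$ is lower semicontinuous in the vague topology.

In §§4.1–4.2 we work under the $N$-particle law $\mathbb P_N$, with the origin moved to a point $x_0$ such that $|x_0|\le2r_N/3$. Constants do not depend on $N$ or $x_0$. The scale $L$ is always large.

### 4.1 Resampling the particles in a ball

An *exterior datum* is a pair $\omega=(I,y)$, where $I\subset\{1,\dots,N\}$ and $y=(y_j)_{j\notin I}$ are points outside $B_L$. Each configuration has a datum, with $I$ the set of labels of its particles in $B_L$. Write $n=|I|$ and $\int d\omega=\sum_I\int dy$.

Let $K=1+\rho|B_3|$. Call $\omega$ *admissible* if
$$n+\#\{j:|y_j|\le L+2\}\le KL^d .$$

The energy splits as $\mathcal H=\mathcal H(y)+\mathcal H_\omega(x_I)$, where
$$\mathcal H_\omega=\sum_{i<j,\ i,j\in I}g(x_i-x_j)+\sum_{i\in I}Q(x_i),\qquad Q(x)=\frac\rho{2d}|x+x_0|^2+\sum_{j\notin I}g(x-y_j).$$

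A *competitor* is a positive measure of mass $n$ and finite energy on $\overline B_{L+1}$. Let $\mu_\omega$ be the unique competitor that minimizes
$$\mathcal F_\omega(\mu)=\frac12\iint g(x-x')\,d\mu(x)\,d\mu(x')+\int Q*\eta\,d\mu .$$
The external field $Q*\eta$ is continuous. For $n\ge1$, Frostman's conditions (see [Se, Ch. 2]) state that, for a suitable constant,
$$\zeta=g*\mu_\omega+Q*\eta-\text{const}$$
is nonnegative quasi-everywhere on $\overline B_{L+1}$ and vanishes $\mu_\omega$-almost everywhere. Hence every competitor satisfies
$$\mathcal F_\omega(\mu)-\mathcal F_\omega(\mu_\omega)=\tfrac12\|\mu-\mu_\omega\|_*^2+\int\zeta\,d\mu,\qquad\|\nu\|_*=\|\nabla(g*\nu)\|_2 .\tag{4.1}$$
We also have $|\int\psi\,d\nu|\le\|\nabla\psi\|_2\|\nu\|_*$ for $\psi\in C_c^\infty$.

Define
$$\tilde X_I=\sum_{i\in I}\eta(\cdot-x_i),\qquad\Xi=\|\tilde X_I-\mu_\omega\|_*,\qquad\mathsf w(\omega)=Z_N^{-1}e^{-\beta\mathcal H(y)-\beta\mathcal F_\omega(\mu_\omega)}.$$

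**Lemma 7.** Let $\Lambda=\exp(CL^d\log L)$ with $C$ large, and let $\Omega$ be a measurable set of admissible data.

(a) For $s\ge0$,
$$\mathbb P_N(\omega\in\Omega,\ \Xi\ge s)\le\Lambda e^{-\beta s^2/2}\int_\Omega\mathsf w\,d\omega .$$

(b) Let $\mathcal A$ be an event and $\tau\ge0$. Suppose each $\omega\in\Omega$ has a competitor $\mu$ with $\mathcal F_\omega(\mu)\le\mathcal F_\omega(\mu_\omega)+\tau$, such that $(x_I,y)\in\mathcal A$ whenever $x_i\in\{\mu*\eta>0\}$ for all $i\in I$. Then
$$\mathbb P_N(\mathcal A)\ge\Lambda^{-1}e^{-\beta\tau}\int_\Omega\mathsf w\,d\omega .$$

*Proof.* Data with $n=0$ involve no integration over $x_I$, so assume $n\ge1$. Superharmonicity gives $g*\eta*\eta\le g$. Since $\Delta Q\le\rho$, we also have $Q*\eta*\eta\le Q+C$.

(a) These two inequalities give $\mathcal H_\omega\ge\mathcal F_\omega(\tilde X_I)-Cn$. By (4.1),
$$\mathcal H_\omega\ge\mathcal F_\omega(\mu_\omega)+\Xi^2/2-Cn .$$
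Integrate over $x_I\in B_L^n$ and use $n\le KL^d$.

(b) Sample the $x_i$, $i\in I$, independently with density $\mu*\eta/n$. This density is at most $|B_b|^{-1}$ and vanishes outside $\overline B_{L+2}$. Since $g*\eta*\eta\ge-C\log L$ on $B_{3L}$, the mean of $\mathcal H_\omega$ is
$$\frac{n-1}{2n}\iint(g*\eta*\eta)(x-x')\,d\mu\,d\mu+\int Q*\eta\,d\mu\ \le\ \mathcal F_\omega(\mu)+Cn\log L .$$
By Jensen's inequality,
$$\int_{\overline B_{L+2}^{\,n}}1_{\mathcal A}\,Z_N^{-1}e^{-\beta\mathcal H}\,dx_I\ \ge\ e^{-Cn\log L-\beta\tau}\,\mathsf w(\omega).$$
Integrate over $\omega\in\Omega$. Any configuration counted on the left has at most $KL^d$ particles in $\overline B_{L+2}$, and $I$ is a subset of their labels. So it is counted at most $2^{KL^d}$ times. ∎

Apply (b) with $\mu=\mu_\omega$ and $\mathcal A$ the whole space. This gives $\int_\Omega\mathsf w\le\Lambda$. By (a),
$$\mathbb P_N(\omega\text{ admissible},\ \Xi\ge s)\le\Lambda^2e^{-\beta s^2/2}.\tag{4.2}$$

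### 4.2 Descent through scales

Fix a smooth $\theta$ with $1_{B_2}\le\theta\le1_{B_3}$, and put
$$\delta(r)=r^{-d}\Big|\int\theta(x/r)\,(\tilde X-\rho)\,dx\Big| .$$
By the definition of $\Phi$,
$$\delta(r)\le Cr^{-p/2}\Phi(3r).\tag{4.3}$$

Let $\varepsilon\in(0,1)$ be a small constant. Call the scale $L$ *good* if $\delta(L)\le\varepsilon$ and $\delta(L/4)\le\varepsilon$. If $L$ is good, then $\omega$ is admissible. Call $\omega$ *flat* if $\mu_\omega=\rho\,dx$ and $\zeta=0$ on $B_{L/4}$.

**Lemma 8.** Let $\varepsilon$ be small enough. If $L$ is good and $\Xi\le\varepsilon^2L^{p/2}$, then $\omega$ is flat, $\Phi(L/4)\le\Xi$, and $L/16$ is good.

*Proof.* Goodness implies $n\ge1$. In $B_{L-1}$ we have $\tilde X=\tilde X_I$ and $\Delta(Q*\eta)=\rho$. There Frostman's conditions read
$$\zeta\ge0,\qquad\rho-\Delta\zeta=\mu_\omega\ge0,\qquad\zeta\,\mu_\omega=0 .$$
This is the classical obstacle problem. We use two standard facts about it [Ca].

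- The solution is locally $C^{1,1}$ and satisfies $\Delta\zeta=\rho1_{\{\zeta>0\}}$.
- If $x\in\partial\{\zeta>0\}$ and $B(x,r)$ lies in the domain, then $|\{\zeta>0\}\cap B(x,r)|\ge c_dr^d$. This follows from quadratic growth and nondegeneracy.

Suppose $\zeta$ does not vanish identically on $B_{L/4}$. Then either $\zeta>0$ on this whole ball, or the ball contains a point of $\partial\{\zeta>0\}$. In both cases $|\{\zeta>0\}\cap B_{L/2}|\ge cL^d$. On the other hand,
$$\rho\,|\{\zeta>0\}\cap B_{L/2}|\le\int\theta(4x/L)\,(\rho-\mu_\omega)\le L^d\delta(L/4)+CL^{d/2-1}\Xi\le C\varepsilon L^d .$$
For small $\varepsilon$ this is a contradiction. So $\omega$ is flat, and therefore $\Phi(L/4)\le\Xi$.

By (4.3), both $\delta(L/16)$ and $\delta(L/64)$ are at most $C\varepsilon^2\le\varepsilon$. ∎

By (4.2) and Lemma 8, the probability that $L$ is good and $L/16$ is not is at most $e^{-cL^p}$.

To start the descent, note that the empirical measure of the points $N^{-1/d}x_i$, in the original coordinates, converges in probability in the Wasserstein distance $W_1$. The limit is the density $\rho$ on a centred ball. This is [CHM, Cor. 1.7], which requires the inverse temperature in their normalization to exceed $C\log N/N$. Here it is a constant times $N^{2/d-1}$.

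Hence the scale $16^kL\in[r_N/160,\,r_N/10)$ is good with probability $1-o_N(1)$, uniformly in $x_0$. Summing over the intermediate scales gives
$$\mathbb P_N(L\text{ is not good})\le e^{-cL^p}+o_N(1).$$
One more application of (4.2) and Lemma 8 gives
$$\mathbb P_N(\omega\text{ is admissible and flat})\ge1-2e^{-cL^p}-o_N(1).\tag{4.4}$$
It also gives, for $0\le s\le\varepsilon^2L^{p/2}$,
$$\mathbb P_N(\Phi(L/4)>s)\le\Lambda^2e^{-\beta s^2/2}+e^{-cL^p}+o_N(1).$$

The last event is open, so this bound passes to the limit process without the term $o_N(1)$. Take $L=AR$ with $A$ a sufficiently large constant. We conclude that, for all fixed $M,s>0$,
$$\limsup_{R\to\infty}R^{-p}\log\mathbb P\big(\Phi(MR)>sR^{p/2}\big)\le-\frac{\beta s^2}2 .\tag{4.5}$$
Statement (D) follows from (4.3) and (4.5).

### 4.3 Proof of (U) and the upper bound in Theorem 3

The torsion function and torsional rigidity of $B_r$ are
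$$u_r=\frac{(r^2-|x|^2)_+}{2d},\qquad T_r=\int u_r=\int|\nabla u_r|^2=\frac{|B_1|\,r^p}{d(d+2)} .$$
Write $j=j_{d/2-1}$, so that $\kappa=\beta\rho^2T_j/2$.

If $X(B_r)=0$, then testing with $u_{r-1}$ gives $\Phi(r)\ge\rho\sqrt{T_{r-1}}$. So (4.5) gives the upper bound in Theorem 3.

For (U) we use the Kohler-Jobin inequality in the following form. Let $D$ be bounded and open, and let $q\ge0$ be bounded and measurable. Let $u\in H_0^1(D)$ solve $(-\Delta+q)u=1$, and let $\lambda_q$ be the lowest Dirichlet eigenvalue of $-\Delta+q$ in $D$. Then
$$\lambda_q^{p/2}\int u\ \ge\ T_j .\tag{4.6}$$
For $q=0$ this is [KJ]; see [Br] for all dimensions. The general case follows because $-\Delta+q$ is a norm-resolvent limit of Dirichlet Laplacians on open subsets of $D$ ([DM], [BB, §4.3]). Both $\lambda_q$ and $\int u$ are continuous under such limits.

Fix $0<s<\rho\sqrt{T_j}$. Suppose that $\lambda(B_{MR})\le R^{-2}$ and $\Phi(3MR)\le sR^{p/2}$. By (4.3), $\int_{B_{MR}}\tilde X\le CR^d$.

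Apply (4.6) in $B_{MR}$ with $q=c_0|B_b|\tilde X\le V$. Then
$$T:=\int u=\int\big(|\nabla u|^2+qu^2\big)\ge T_jR^p .$$
By the definition of $\Phi$ and Cauchy–Schwarz,
$$\rho T=\int u(\rho-\tilde X)+\int u\tilde X\ \le\ sR^{p/2}\sqrt T+CR^{d/2}\sqrt T .$$
Hence $\rho\sqrt{T_j}\le s+C/R$, which is false for large $R$.

So for large $R$, $\lambda(B_{MR})\le R^{-2}$ forces $\Phi(3MR)>sR^{p/2}$. Apply (4.5) and let $s\uparrow\rho\sqrt{T_j}$. This proves (U). ∎

### 4.4 Proof of (L) and the lower bound in Theorem 3

Let $r$ be large and $L=8r$. For flat $\omega$, put
$$\mu=\mu_\omega+\rho\,\Delta u_{r+1}.$$
This competitor is obtained by sweeping the mass in $B_{r+1}$ onto its boundary. So $\mu*\eta=0$ on $B_r$. Since $\zeta=0$ on $B_{2r}$, (4.1) gives
$$\mathcal F_\omega(\mu)-\mathcal F_\omega(\mu_\omega)=\rho^2T_{r+1}/2 .$$
Put $\alpha=\Lambda^{-2}\exp(-\beta\rho^2T_{r+1}/2)$.

Fix $k$ centres at mutual distances at least $10r$. For large $N$, their translates by $Y_N$ all lie in $B_{2r_N/3}$. Let $\mathcal B_i$ be the event that the open balls of radius $r$ about the first $i$ centres are all occupied.

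Resample around the $i$-th centre. The event $\mathcal B_{i-1}$ depends only on the particles at distance more than $L+2$ from that centre. Let $\Omega$ be the set of admissible flat data for which $\mathcal B_{i-1}$ holds. Combine Lemma 7(b), Lemma 7(a) with $s=0$, and (4.4). This gives
$$\mathbb P_N(\mathcal B_{i-1})-\mathbb P_N(\mathcal B_i)\ \ge\ \alpha\big(\mathbb P_N(\mathcal B_{i-1})-\epsilon_N\big),\qquad\epsilon_N=2e^{-cL^p}+o_N(1).$$
By induction, $\mathbb P_N(\mathcal B_k)\le(1-\alpha)^k+\epsilon_N$. The event $\mathcal B_k$ is open, so the limit process satisfies
$$\mathbb P(\mathcal B_k)\le e^{-k\alpha}+2e^{-cL^p}.\tag{4.7}$$

Take $k=\lceil2/\alpha\rceil$. Stationarity and a union bound give $\mathbb P(X(B_r)=0)\ge1/(2k)$. Since $\log\Lambda=o(r^p)$, this completes the proof of Theorem 3.

Finally take $r=jR+a$, so that $\log\alpha\sim-\kappa R^p$. If a ball of radius $r$ is empty, then $V=0$ on the concentric ball of radius $jR$, whose lowest Dirichlet eigenvalue is $R^{-2}$. Thus (4.7) gives (L) with $M=j$. This completes the proof of Theorem 1. ∎
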